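\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\der}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Metrisability of projective structures from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem behind Nurowski's test for the
existence of a Levi-Civita connection in a projective class. The theorem
consists of a linear equation for the metric, its prolongation to a closed
system, and the three integrability conditions of that system. We collect
the unknowns in a quadratic polynomial and apply Cartan's formula to the
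curvature of the Cartan connection. This produces a single identity. Its
trace gives the prolongation, and its three coefficients are the
integrability conditions.
\end{abstract}
\maketitle
\tableofcontents

\section{Projective structures and their curvature}

\subsection{The metrisability problem}
Let $M$ be a manifold of dimension $n\geq2$, with a local frame $(X_a)$ and
dual coframe $(\theta^a)$. Two torsionless connections on $M$ are
\emph{projectively equivalent} if their connection 1-forms satisfy
\begin{equation}\label{pt}
\hat\Gamma^a{}_b=\Gamma^a{}_b+\delta^a_bA+A_b\theta^a
\end{equation}
for some 1-form $A=A_a\theta^a$. We then write $\hat\nabla=\nabla+A$. An
equivalence class $[\nabla]$ is a \emph{projective structure}. Metrics may
have any signature, and the question is:
\begin{quote}
Which classes $[\nabla]$ contain the Levi-Civita connection of a metric?
\end{quote}

Liouville \cite{liu} reduced this to a linear equation for $n=2$, and
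Sinjukov \cite{sin} and Mike\v{s} \cite{mik} did so in general. Bryant,
Dunajski and Eastwood \cite{bde} worked out the obstructions on surfaces.
Nurowski's answer in dimension $n$ consists of the linear criterion
\cite[Theorem 2.7]{nur}, its prolongation \cite[Theorem 2.10]{nur}, three
integrability conditions \cite[Propositions 2.11, 2.16, 2.18]{nur}, and the
resulting determinant test \cite[Theorem 2.13]{nur}. We prove all of these
in Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor}. The Fefferman
metrics of \cite{nur} are a separate topic and are not discussed.

The closest earlier proofs are those of Eastwood and Matveev \cite{em} and
of Dunajski and Eastwood \cite{de}. In \cite{em} the prolongation is found
one equation at a time, using two traced Ricci identities, the contracted
Bianchi identity and repeated substitution. The first integrability
condition takes a further calculation, and the other two are left
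uncomputed. A direct derivation of the first is given in \cite{de}. The
other two are stated in \cite{nur} as the outcome of two more calculations,
which are not printed. Here these five calculations are replaced by one
differentiation, formula (\ref{key}), and its trace. This is the
simplification offered by the present paper. For the linear criterion we
use the classical determinant substitution, as in \cite{sin,em,de}, and
only shorten its verification.

\subsection{Special connections; Weyl, Schouten and Cotton forms}
Let $\D$ be the covariant exterior differential of $\nabla$, so that
$\D\theta^a=0$. Let $\Omega^a{}_b$ be the curvature forms, and let
$\iota_a$ denote contraction of a form with $X_a$.

We call $\nabla$ \emph{special} if it preserves a positive volume density.
For any such density $\nu$, (\ref{pt}) gives
$\hat\D\nu=\D\nu-(n+1)A\nu$. Hence exactly one connection in $[\nabla]$
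preserves $\nu$, and replacing $\nu$ by $e^{(n+1)\phi}\nu$ replaces this
connection $\nabla$ by $\nabla+\der\phi$. \emph{From now on $\nabla$ is
special and $\D\nu=0$.} Determinants of 2-tensors are taken in frames of
unit $\nu$-volume.

Since $\Omega^a{}_a=0$, the Ricci tensor is symmetric. The Schouten, Weyl
and Cotton forms are defined by
\begin{gather*}
\omega_b=\Rho_{ab}\theta^a=\tfrac1{n-1}\iota_a\Omega^a{}_b,\\
W^a{}_b=\tfrac12W^a{}_{bcd}\theta^c\wedge\theta^d
=\Omega^a{}_b-\theta^a\wedge\omega_b,\qquad
Y_c=\tfrac12Y_{abc}\theta^a\wedge\theta^b=\D\omega_c .
\end{gather*}
They satisfy $\theta^a\wedge\omega_a=0$, $W^a{}_a=0$ and
$\iota_aW^a{}_b=0$. By Weyl's classical theorem, $W$ depends only on
$[\nabla]$.

\begin{remark}\label{spec}
In \cite{nur} a connection is called special if $\Rho_{ab}$ is symmetric,
that is, if $\Omega^a{}_a=0$. The two definitions agree locally, and on
simply connected manifolds. The argument in \cite{nur} is local, since it
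uses the Poincar\'e lemma. Our definition, which is that of \cite{em},
makes the criterion valid globally. With the weaker one the global
statement is false; see Example 2.
\end{remark}

\subsection{Bianchi identities}
The relations $\D^2\theta^a=0$, $\D(\theta^c\wedge\omega_c)=0$,
$\D\Omega^a{}_c=0$ and $\D^2\omega_c=-\Omega^a{}_c\wedge\omega_a$ give, in
this order,
\begin{equation}\label{bi}
\begin{aligned}
\theta^c\wedge W^a{}_c&=0,&\qquad \theta^c\wedge Y_c&=0,\\
\D W^a{}_c&=\theta^a\wedge Y_c,&\qquad \D Y_c&=-\omega_a\wedge W^a{}_c .
\end{aligned}
\end{equation}

\subsection{The Cartan connection on polynomials}
We work with forms whose values are polynomials in a covector $p_a$ and a
scalar $t$. The operators $\D$ and $\nabla_d$ act on the coefficient
tensors, including any free indices. Put $\vartheta=p_a\theta^a$ and
$\partial^a=\partial/\partial p_a$, and define
\[
\cD=\D-\vartheta\,\partial_t+t\,\omega_a\partial^a,\qquad
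\cD_d=\nabla_d-p_d\,\partial_t+t\,\Rho_{da}\partial^a .
\]
The antiderivation $\cD$ is the Cartan connection in its tractor form
\cite{beg}, though only the displayed formula will be used. As $\nabla$ has
no torsion, $\cD=\theta^d\wedge\cD_d$. This gives \emph{Cartan's formula}
\begin{equation}\label{car}
\cD\iota_d+\iota_d\cD=\cD_d .
\end{equation}

Set $R_c=p_aW^a{}_c+tY_c$. The four identities (\ref{bi}) become
\begin{equation}\label{bi2}
\theta^c\wedge R_c=0,\qquad \cD R_c=0 .
\end{equation}
We have $\cD^2t=-t\,\omega_a\wedge\theta^a=0$, and for a vector field $v$,
\[
\cD^2(v^cp_c)=\cD(p_a\D v^a+t\,\omega_cv^c)
=v^c(p_a\Omega^a{}_c-\vartheta\wedge\omega_c+tY_c)=v^cR_c .
\]
Since $\cD^2$ is a derivation, every polynomial $h$ satisfies
\begin{equation}\label{curv}
\cD^2h=R_c\,\partial^ch .
\end{equation}

Finally, define the \emph{trace} $\tr=\partial^a\iota_a$. We have
\begin{equation}\label{dR}
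\cD_dR_c=p_a\nabla_dW^a{}_c-p_dY_c+t(\nabla_dY_c+\Rho_{da}W^a{}_c),
\end{equation}
so $\iota_aW^a{}_c=0$ implies
\begin{equation}\label{tr1}
\tr R_c=0,\qquad \tr(p_dR_c)=\iota_dR_c,\qquad
\tr(\cD_dR_c)=-\iota_dY_c .
\end{equation}
If $F=p_aF^a+tF^0$ is a 1-form with $\tr F=0$, then
\begin{equation}\label{tr2}
\tr(\vartheta\wedge F)=\partial^a(p_aF-\vartheta\,\iota_aF)
=nF+p_aF^a-F=nF-tF^0 .
\end{equation}

\section{Which projective classes contain a Levi-Civita connection?}

\subsection{Liouville's linear equation}
The unknowns are a symmetric tensor $g^{ab}$ and a vector field $\mu^a$,
and the equation is
\begin{equation}\label{E}
\D g^{ab}=\mu^a\theta^b+\mu^b\theta^a .
\end{equation}
Contraction gives $\mu^a=\frac1{n+1}\nabla_dg^{ad}$, so (\ref{E}) may also
be read as an equation for $g^{ab}$ alone.

\begin{theorem}\label{th1}
Let $\nabla$ be any special connection in a projective class. The class
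contains the Levi-Civita connection of a metric if and only if (\ref{E})
has a solution with $g^{ab}$ nondegenerate. The metrics in question are
exactly those whose inverse is $|\det g|\,g^{ab}$ for such a solution.
\end{theorem}

\begin{proof}
For $\hat\nabla=\nabla+\der\phi$, with $\der\phi=\phi_c\theta^c$, formula
(\ref{pt}) gives
\begin{equation}\label{resc}
e^{2\phi}\,\hat\D(e^{-2\phi}g^{ab})
=\D g^{ab}+g^{ac}\phi_c\,\theta^b+g^{bc}\phi_c\,\theta^a .
\end{equation}
Given a nondegenerate solution, take $e^{-2\phi}=|\det g|$. Then
$\der\phi=-\frac12g_{ab}\D g^{ab}=-g_{ab}\mu^a\theta^b$, where $g_{ab}$ is
the inverse of $g^{ab}$. So (\ref{resc}) vanishes, and the torsionless
connection $\hat\nabla$ preserves $|\det g|\,g^{ab}$.

Conversely, let a metric $\hat g$ with volume density $e^{(n+1)\phi}\nu$
have its Levi-Civita connection in the class. That connection is then
$\nabla+\der\phi$. By (\ref{resc}), $g^{ab}=e^{2\phi}\hat g^{ab}$ solves
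(\ref{E}), and $|\det g|=e^{2n\phi}e^{-2(n+1)\phi}=e^{-2\phi}$.
\end{proof}

\subsection{Prolongation and obstructions together}
For a symmetric tensor $g^{ab}$, possibly degenerate, define the 1-forms
\[
w^a=g^{cd}\iota_dW^a{}_c=g^{cd}W^a{}_{cde}\theta^e,\qquad
y=g^{cd}\iota_dY_c=-g^{cd}Y_{ecd}\theta^e .
\]

\begin{theorem}\label{th2}
Every solution $(g^{ab},\mu^a)$ of (\ref{E}) extends, by a unique function
$\rho$, to a solution of the closed system
\begin{equation}\label{sys}
\begin{aligned}
\D g^{ab}&=\mu^a\theta^b+\mu^b\theta^a,\\
\D\mu^a&=\rho\,\theta^a-g^{ab}\omega_b-\tfrac1nw^a,\\
\D\rho&=-2\mu^a\omega_a-\tfrac2ny .
\end{aligned}
\end{equation}
The integrability conditions of these three equations are, respectively,
\begin{align}
n(W^a{}_cg^{cb}+W^b{}_cg^{ca})-\theta^a\wedge w^b-\theta^b\wedge w^a
&=0,\label{T}\\
g^{cd}\nabla_dW^a{}_c+(n-1)g^{ac}Y_c-\theta^a\wedge y
+(n+3)\mu^cW^a{}_c&=0,\label{S}\\
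g^{cd}(\nabla_dY_c+\Rho_{da}W^a{}_c)+(n+3)\mu^cY_c&=0.\label{U}
\end{align}
In particular, every solution of (\ref{E}) satisfies (\ref{T})--(\ref{U}).
\end{theorem}

\begin{proof}
For arbitrary fields $(g^{ab},\mu^a,\rho)$ put
\[
h=\tfrac12g^{ab}p_ap_b+t\mu^ap_a+\tfrac12\rho t^2,\qquad
K=g^{cd}\iota_dR_c=p_aw^a+ty,
\]
and let $\Phi=n\cD h+tK$. By the definition of $\cD$,
\begin{align*}
\Phi={}&\tfrac n2(\D g^{ab}-\mu^a\theta^b-\mu^b\theta^a)p_ap_b\\
&+nt(\D\mu^a-\rho\,\theta^a+g^{ab}\omega_b+\tfrac1nw^a)p_a
+\tfrac n2t^2(\D\rho+2\mu^a\omega_a+\tfrac2ny).
\end{align*}
Thus (\ref{sys}) says that $\Phi=0$, while (\ref{E}) says that $t$ divides
$\Phi$.

\emph{The identity.} At any point where (\ref{E}) holds, (\ref{car}) and
$\cD R_c=0$ give
\[
\cD K=g^{cd}\cD_dR_c+(\mu^c\theta^d+\mu^d\theta^c)\wedge\iota_dR_c
=g^{cd}\cD_dR_c+3\mu^cR_c .
\]
Here $\theta^d\wedge\iota_dR_c=2R_c$ because $R_c$ is a 2-form, and
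$\theta^c\wedge\iota_dR_c=R_d$ because $\theta^c\wedge R_c=0$. Together with
(\ref{curv}) and $\cD t=-\vartheta$, this yields
\begin{equation}\label{key}
\boxed{\;\cD\Phi=n\,g^{cd}p_dR_c-\vartheta\wedge K
+t\bigl(g^{cd}\cD_dR_c+(n+3)\mu^cR_c\bigr).\;}
\end{equation}

\emph{Its trace.} Contractions anticommute, so
$\tr K=-g^{cd}\iota_d\tr R_c=0$. By (\ref{tr1}) and (\ref{tr2}),
\[
\tr\cD\Phi=nK-(nK-ty)-ty=0 .
\]
Now let $(g^{ab},\mu^a)$ solve (\ref{E}), and write $\Phi=tF$ with
$F=p_aF^a+tF^0$. Exactly one choice of $\rho$ makes $\tr F=0$, namely
$\rho=\frac1n(\nabla_a\mu^a+\Rho_{ab}g^{ab})$. Make this choice. We have
$\cD\Phi=-\vartheta\wedge F+t\cD F$. Taking the trace by (\ref{tr2}) and
setting $t=0$ gives $np_aF^a=0$. Hence $\Phi=t^2F^0$ and
\[
0=\tr(-2t\,\vartheta\wedge F^0+t^2\der F^0)=-2(n-1)tF^0 .
\]
So $\Phi=0$, which is (\ref{sys}).

\emph{Its coefficients.} At a point where (\ref{sys}) holds we have
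$\Phi=0$, and so $\D\Phi=\cD\Phi$. The right side of (\ref{key}) is
therefore the result of applying $\D$ to the three equations and
eliminating all derivatives of the unknowns by means of (\ref{sys}). By
(\ref{dR}), its coefficients of $1$, $t$ and $t^2$ are the left sides of
(\ref{T}), (\ref{S}) and (\ref{U}), the first contracted with
$\frac12p_ap_b$ and the second with $p_a$.
\end{proof}

Let $\cT_{ed}\,g$ be the value of the left side of (\ref{T}) on the pair
$(X_e,X_d)$. Each $\cT_{ed}$ is an endomorphism of the symmetric
contravariant 2-tensors, built from $W$ alone.

\begin{corollary}\label{cor}
If $[\nabla]$ contains the Levi-Civita connection of a metric $\hat g$,
then the $n(n-1)/2$ determinants $\det\cT_{ed}$, $e<d$, all vanish.
Moreover, $\hat g_{ae}\hat g^{bc}W^e{}_{bcd}$ is symmetric in $a,d$.
\end{corollary}

\begin{proof}
The nondegenerate $g^{ab}$ of Theorem \ref{th1} lies in the kernel of every
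$\cT_{ed}$. Contracting (\ref{T}) with $g_{ab}$ and using $W^a{}_a=0$ gives
$g_{ae}\theta^a\wedge w^e=0$. This is the stated symmetry for $g$, and it
is unaffected by rescaling $g$.
\end{proof}

The two assertions are Theorems 2.13 and 2.3 of \cite{nur}. The word
`nonvanishing' in the former is a misprint for `vanishing', as the check
list of that paper shows. Example 1 below proves that for $n\geq3$ each
determinant is a genuine obstruction.

\begin{remark}[Dictionary with \cite{nur}]
The conditions in \cite{nur} are written with the tensors
\begin{align*}
T_{ed}{}^{cb}{}_{af}&=\tfrac12\delta^c_{(a}W^b{}_{f)ed}
+\tfrac12\delta^b_{(a}W^c{}_{f)ed}
+\tfrac1nW^c{}_{(af)[e}\delta^b_{d]}+\tfrac1nW^b{}_{(af)[e}\delta^c_{d]},\\
S_{ae}{}^b{}_{cd}&=\tfrac{n-2}2Y_{ea(c}\delta^b_{d)}
+\nabla_{(c}W^b{}_{d)ea}+\nabla_{[a}W^b{}_{|(cd)|e]},\\
U_{abcd}&=\nabla_{[a}Y_{b](cd)}+W^e{}_{(cd)[a}\Rho_{b]e}.
\end{align*}
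In components, $(\cT_{ed}\,g)^{cb}=2n\,T_{ed}{}^{cb}{}_{af}g^{af}$. Applying
$g^{cd}\iota_d$ to the second line of (\ref{bi}) gives
\begin{align*}
2g^{cd}\nabla_{[a}W^b{}_{|cd|e]}
&=(g^{cd}\nabla_dW^b{}_c-g^{bc}Y_c+\theta^b\wedge y)(X_a,X_e),\\
-2U_{abcd}g^{cd}&=g^{cd}(\nabla_dY_c+\Rho_{de}W^e{}_c)(X_a,X_b).
\end{align*}
Hence (\ref{T})--(\ref{U}) read
\[
T_{ed}{}^{cb}{}_{af}g^{af}=0,\quad
S_{ae}{}^b{}_{cd}g^{cd}=\tfrac{n+3}2W^b{}_{cae}\mu^c,\quad
U_{abcd}g^{cd}=\tfrac{n+3}2Y_{abc}\mu^c .
\]
These are Propositions 2.11, 2.16 and 2.18 of \cite{nur}. The coefficient
of $\mu^c$ in the second appears there as
$\frac{n+4}2W^b{}_{cae}+W^b{}_{[ae]c}$, which is the same because
$W^b{}_{[ae]c}=-\frac12W^b{}_{cae}$.
\end{remark}

\begin{remark}[Origin of the ingredients]
Eastwood and Matveev \cite{em} observed, after deriving (\ref{sys}), that it
is a curvature correction of the tractor connection; see also \cite{fg}. Up
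to a constant multiple of $t$, the operator $\tr$ is Kostant's
codifferential. The principle that a prolongation connection is singled out
by the vanishing trace of its curvature is due to Hammerl, Somberg,
Sou\v{c}ek and \v{S}ilhan \cite{hsss}. Contraction into the Cartan
curvature plays a similar part in \v{C}ap's work on infinitesimal
automorphisms \cite{cap}. Gover and Leistner \cite{gl} obtain integrability
conditions for Killing tensors by differentiating a tractor equation. None
of these results is used above. The step that appears to be new is the
evaluation of $\cD K$ by Cartan's formula. It gives the whole curvature in
the closed form (\ref{key}) before the prolongation is known, and the
prolongation then follows from it.
\end{remark}

\section{The resulting check list}
The test of \cite{nur} now takes the following form.
\begin{enumerate}
\item Compute $W$. If some $\det\cT_{ed}$ is nonzero at some point, the
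structure is not metrisable.
\item Choose a volume density and its special connection, and solve the
linear algebraic equations (\ref{T})--(\ref{U}) for $(g^{ab},\mu^a)$. If at
some point every solution has $\det g=0$, the structure is not metrisable.
\item Substitute the general solution into (\ref{sys}). The structure is
metrisable exactly when this system has a solution with $\det g$ nowhere
zero.
\item The inverse metrics are the tensors $|\det g|\,g^{ab}$ formed from
these solutions.
\end{enumerate}
Two steps of the original list are no longer needed. The symmetry condition
of Corollary \ref{cor} follows from (\ref{T}), and the conformal factor is
obtained without integration.

\section{Examples}

\noindent\textbf{Example 1.}
Let $n\geq3$. We show that any one of the determinants $\det\cT_{ed}$ can
be nonzero at a point where all the others vanish. Put $m=n-2$, let $j,k$
run over $3,\dots,n$, and consider the constant forms
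\begin{gather*}
W^1{}_1=m\,\theta^1\wedge\theta^2,\qquad
W^2{}_2=-2m\,\theta^1\wedge\theta^2,\\
W^j{}_j=\theta^1\wedge\theta^2\ \text{(no sum)},\qquad
W^j{}_1=\theta^2\wedge\theta^j,\qquad
W^j{}_2=2\,\theta^1\wedge\theta^j
\end{gather*}
on $\bbR^n$, where $\theta^a=\der x^a$ and all other entries are zero. They
satisfy $W^a{}_a=0$, $\iota_aW^a{}_c=0$ and $\theta^c\wedge W^a{}_c=0$. As
in \cite[Section 2]{de}, the special connection
$\Gamma^a{}_b=\frac13(W^a{}_{bdc}+W^a{}_{cdb})x^d\theta^c$ then has
curvature $W$ at the origin, and so $W$ is its Weyl tensor there. We find
\begin{gather*}
w^1=m(g^{11}\theta^2-g^{12}\theta^1),\qquad
w^2=2m(g^{22}\theta^1-g^{12}\theta^2),\\
w^j=3(g^{12}\theta^j-g^{2j}\theta^1),
\end{gather*}
and therefore
\begin{align*}
\tfrac12(\cT_{12}\,g)^{ab}p_ap_b
={}&(n-1)m\,(g^{11}p_1^2-g^{12}p_1p_2-2g^{22}p_2^2)\\
&+(n-1)\bigl(n\,g^{1j}p_1-(2n-3)g^{2j}p_2\bigr)p_j+n\,g^{jk}p_jp_k .
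\end{align*}
So $\cT_{12}$ is diagonal and invertible. For $g=X_3\otimes X_3$, on the
other hand, the left side of (\ref{T}) is
$2n\,g^{ab}\,\theta^1\wedge\theta^2$. This $g$ lies in the kernel of every
other $\cT_{ed}$. Permuting the coordinates handles the remaining pairs. In
particular, each determinant is a nonzero polynomial in $W$, and all of
them are nonzero for generic $W$.

\medskip
\noindent\textbf{Example 2.}
This example justifies Remark \ref{spec}. Let $M$ be the quotient of
$\bbR^n\setminus\{0\}$ by $x\mapsto2x$, with the flat connection
$\nabla^0$. The connection $\nabla^0-\der\log|x|$ is defined on $M$ and has
symmetric Schouten tensor. By (\ref{resc}), equation (\ref{E}) for this
connection has the nondegenerate solution $|x|^2\delta^{ab}$, which is also
defined on $M$. By (\ref{resc}) again, adding an exact form to the
connection preserves the existence of such a solution.

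Nevertheless, no metric on $M$ has its Levi-Civita connection in
$[\nabla^0]$. By Theorem \ref{th1}, the lift of such a metric would have
inverse $\hat g^{ab}=|\det g|\,g^{ab}$, with $g^{ab}$ solving (\ref{E}) for
$\nabla^0$. By (\ref{sys}), $g^{ab}$ is a polynomial in $x$. Invariance of
the metric means $\hat g^{ab}(2x)=4\hat g^{ab}(x)$, and this forces
$g^{ab}(2x)=2^{2/(n+1)}g^{ab}(x)$. No nonzero polynomial satisfies this,
since $0<2/(n+1)<1$.

\begin{thebibliography}{99}

\bibitem{beg} T. N. Bailey, M. G. Eastwood, A. R. Gover, \emph{Thomas's
structure bundle for conformal, projective and related structures}, Rocky
Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{bde} R. L. Bryant, M. Dunajski, M. Eastwood, \emph{Metrisability
of two-dimensional projective structures}, J. Differential Geom.
\textbf{83} (2009); arXiv:0801.0300.

\bibitem{cap} A. \v{C}ap, \emph{Infinitesimal automorphisms and
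deformations of parabolic geometries}, J. Eur. Math. Soc. \textbf{10}
(2008), 415--437.

\bibitem{de} M. Dunajski, M. Eastwood, \emph{Metrisability of
three-dimensional path geometries}, Eur. J. Math. \textbf{2} (2016);
arXiv:1408.2170.

\bibitem{em} M. Eastwood, V. S. Matveev, \emph{Metric connections in
projective differential geometry}, in: Symmetries and Overdetermined
Systems of Partial Differential Equations, Springer, 2008, 339--350;
arXiv:0806.3998.

\bibitem{fg} K. J. Flood, A. R. Gover, \emph{Metrics in projective
differential geometry: the geometry of solutions to the metrizability
equation}, arXiv:1802.06329.

\bibitem{gl} A. R. Gover, T. Leistner, \emph{Invariant prolongation of the
Killing tensor equation}, arXiv:1802.05866.

\bibitem{hsss} M. Hammerl, P. Somberg, V. Sou\v{c}ek, J. \v{S}ilhan,
\emph{On a new normalization for tractor covariant derivatives},
arXiv:1003.6090.

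\bibitem{liu} R. Liouville, \emph{Sur les invariants de certaines
\'equations diff\'erentielles et sur leurs applications}, J. \'Ecole
Polytechnique \textbf{59} (1889), 7--76.

\bibitem{mik} J. Mike\v{s}, \emph{Geodesic mappings of affine-connected and
Riemannian spaces}, J. Math. Sci. \textbf{78} (1996), 311--333.

\bibitem{nur} P. Nurowski, \emph{Projective vs metric structures},
arXiv:1003.1469 (2010).

\bibitem{sin} N. S. Sinjukov, \emph{Geodesic mappings of Riemannian spaces}
(in Russian), Nauka, Moscow, 1979.

\end{thebibliography}
\end{document}
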